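\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
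\newtheorem{exm}[thm]{Example}

\title{Z-critical metrics and Bridgeland stability for vector bundles of arbitrary rank on K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp stability inequality for all saturated subsheaves of a bundle of any rank that carries a $Z$-positive and $Z$-critical metric over a compact K\"ahler surface. This extends, and in part corrects, a theorem of Keller and Scarpa in rank~$2$. We then show that a solution with Nakano semipositive twisted curvature makes the bundle Bridgeland polystable, with no assumption of symmetry or large volume. Examples in every rank $r\geq2$ show that $Z$-positivity alone does not give this conclusion. As an application, the symmetric powers of the cotangent bundle of a compact ball quotient are Bridgeland stable at every scale.
\end{abstract}

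\tableofcontents

\section{Introduction}

Fix a compact connected K\"ahler surface $(X,\omega)$ and a holomorphic vector bundle $E\to X$. A polynomial central charge $Z$, in the sense of Bayer~\cite{Bay}, is determined by a vector $\rho=(\rho_0,\rho_1,\rho_2)$ and a unipotent cohomology class, and assigns a complex number $Z(G)$ to each coherent sheaf $G$. When $Z(E)\neq0$, Dervan, McCarthy and Sektnan~\cite{DMS} attach to it the \emph{$Z$-critical equation} for a Hermitian metric $h$ on $E$. On a surface this is a quadratic equation in the normalised curvature $\cF(h)$,
\begin{equation}\label{eq:Zcrit}
\alpha\,\cF(h)^2+\beta\wedge\cF(h)+\gamma\,\id_E=0,\qquad \alpha=\frac12\Im\left(\frac{\rho_0}{Z(E)}\right),
\end{equation}
where the forms $\beta$ and $\gamma$ are recalled in Section~\ref{sec:equation}. The main example is the deformed Hermitian Yang-Mills (dHYM) equation. If $\alpha=0$ one is back to the Hermite-Einstein problem, see~\cite[\S3.3]{KS}, so we assume $\alpha\neq0$.

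Solutions of~\eqref{eq:Zcrit} are expected to detect Bridgeland stability. In the large volume limit, a correspondence with an asymptotic stability condition is proved in~\cite{DMS}; see~\cite{Del,DNST} for perturbative and equivariant developments. For line bundles, the comparison with Bridgeland stability is studied in~\cite{CS,CLSY1,Fan,Mak}, and we claim nothing new in that case. In higher rank and at finite volume, Collins and Zhang~\cite{CZ} characterise solvability of the dHYM equation, in a range of phases, for $SU(2)$-equivariant bundles of vortex type, and Li and Sun~\cite{LS} treat a class of equivariant bundles on $\PP^1\times\PP^1$.

Without symmetry, the best result we know is that of Keller and Scarpa~\cite[Theorem~1.1]{KS}, which builds on work of Pingali~\cite{Pin} and Takahashi~\cite{Tak}. It concerns \emph{$Z$-positive} metrics. These are the metrics for which $\cR=2\alpha\cF(h)+\beta\,\id_E$ satisfies
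\begin{equation}\label{eq:Zpos}
\I\Tr\left(\xi^*\wedge\xi\wedge\cR\right)+\I\Tr\left(\xi^*\wedge\cR\wedge\xi\right)>0
\end{equation}
for every nonzero $\End E$-valued $(0,1)$-covector $\xi$. Keller and Scarpa show that if $E$ is indecomposable of rank~$2$ and has a $Z$-positive solution, then
\begin{equation}\label{eq:Zstab}
\Im\left(\frac{Z(S)}{Z(E)}\right)<0
\end{equation}
for each line sub-bundle $S$. In higher rank their argument covers sub-bundles of corank~$1$ if $\alpha>0$, and of rank~$1$ if $\alpha<0$. Our first result removes all restrictions on the ranks and allows singular quotients. Write $\Delta=\ch_1^2-2\rk\ch_2$ for the discriminant.

\begin{thm}\label{thm:A}
Let $Z$ be a polynomial central charge, and let $E$ be a bundle of any rank with a $Z$-positive and $Z$-critical metric. Let $S\subset E$ be a saturated subsheaf with $0<\rk S<\rk E$. Put $W=E/S$ if $\alpha>0$, and $W=S$ if $\alpha<0$. Then
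\begin{equation}\label{eq:A}
\Im\left(\frac{Z(S)}{Z(E)}\right)\leq|\alpha|\,\frac{\Delta(W)}{\rk W+1},
\end{equation}
and the inequality is strict unless $S$ is an orthogonal holomorphic direct summand of $E$.
\end{thm}

Line bundles have $\Delta=0$, so Theorem~\ref{thm:A} contains the results on sub-bundles just quoted. For indecomposable bundles of rank~$2$ with $\alpha<0$ it gives~\eqref{eq:Zstab} for \emph{all} saturated subsheaves of rank~$1$, a case left open in~\cite{KS}.

The right-hand side of~\eqref{eq:A} cannot be dropped, and its constant is optimal (Example~\ref{ex:negative}). In particular the second assertion of~\cite[Theorem~1.1]{KS}, that~\eqref{eq:Zstab} holds for all saturated subsheaves when $\alpha>0$, is not correct as stated. It fails for $\cO(-1)\subset T\PP^2$ and the dHYM charge.

To obtain an inequality with no correction term, one should test against the subobjects that occur in Bridgeland's theory. We will see that every polynomial central charge can be written as
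\begin{equation}\label{eq:normal}
-Z/\rho_0=-\ch_2^B+z\,[\omega].\ch_1^B+\frac a2\rk,\qquad \ch^B=\e^{-B}\ch,
\end{equation}
with $B\in H^{1,1}(X,\RR)$, $\Im z>0$ and $a\in\RR$. We call $Z$ \emph{geometric} if $a>0$. All dHYM charges are geometric. Such a charge is a stability function on the usual tilt $\cA_Z$ of the category of coherent sheaves, see Section~\ref{sec:hearts}.

\begin{definition}\label{def:Nakano}
A metric $h$ is \emph{Nakano $Z$-semipositive} if, for all $\xi$, the first summand of~\eqref{eq:Zpos} is non-negative (when $\alpha>0$), or the second summand is non-negative (when $\alpha<0$).
\end{definition}

\begin{thm}\label{thm:B}
Let $Z$ be a geometric polynomial central charge, and let $E$ be a bundle of any rank with a Nakano $Z$-semipositive and $Z$-critical metric $h$. Assume that $h$ is $Z$-positive, or only that $\beta^2-4\alpha\gamma>0$. Then $E$ (if $\alpha>0$) or $E[1]$ (if $\alpha<0$) belongs to $\cA_Z$ and is a direct sum of Bridgeland stable objects of the same phase. If $E$ is indecomposable, this object is Bridgeland stable.
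\end{thm}

For $\alpha>0$ and $E$ indecomposable, this says that~\eqref{eq:Zstab} holds for every proper nonzero subobject $S$ of $E$ in $\cA_Z$. Such an $S$ need not be a subsheaf, and its rank may exceed that of $E$. To our knowledge, this is the first result deducing Bridgeland stability from the equation in arbitrary rank, on an arbitrary surface and at a fixed scale. Theorem~\ref{thm:main} is a version that does not require $Z$ to be geometric.

The Nakano condition cannot be omitted.

\begin{prop}\label{prop:sharp}
For every $r\geq2$ there is a dHYM charge with $B$-field on $\PP^2$ for which the rank $r$ bundle $E=S^{r-1}T\PP^2$ has a $Z$-positive and $Z$-critical metric and lies in $\cA_Z$, but is not Bridgeland semistable. Moreover $\alpha>0$, and $\cR+\frac{1}{r(r-1)}(\Tr\cR)\,\id_E$ is Nakano positive.
\end{prop}

Theorem~\ref{thm:B} also has purely algebraic consequences. Collins, Lo, Shi and Yau~\cite[Question~2]{CLSY2} ask for which $t>0$ the cotangent bundle of a surface with ample canonical class is Bridgeland stable with respect to $tK_X$. Their general theorem gives semistability above a threshold depending on the Chern numbers, and they reach all $t>0$ on fake projective planes and on the Cartwright-Steger surface. We answer the question for all compact ball quotients.

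\begin{cor}\label{cor:ball}
Let $X$ be a compact surface whose universal cover is the unit ball in $\CC^2$. For all $m\geq1$, $t>0$ and $s\in\RR$, one of $S^m\Omega_X$ and $S^m\Omega_X[1]$ is a stable object of $\cA_Z$, where $Z$ is the dHYM charge with K\"ahler class $tK_X$ and $B$-field $sK_X$.
\end{cor}

As in~\cite{KS}, we start by rewriting~\eqref{eq:Zcrit} as a vector bundle Monge-Amp\`ere equation $\Theta^2=\eta\,\id_E$ for a twisted curvature $\Theta$. The obstacle met there in higher rank is a term of indefinite sign, quartic in the second fundamental form of $S$. For Theorem~\ref{thm:A} we avoid it by working with the second Segre form. For Theorem~\ref{thm:B} we do not use the induced metric at all. Given a morphism $\phi\colon G\to E$, we choose a metric on $G$ solving
\[
\omega\wedge\left(\Theta_G-\phi^*\Theta\phi\right)=0.
\]
This is a classical vortex equation, and the slope conditions for its solvability match those satisfied by a subobject in a tilted heart. For this metric the stability defect of $G$ is a sum of four terms of the same sign, see~\eqref{eq:identity}. We do not address the existence of $Z$-critical metrics; the converse of Theorem~\ref{thm:B} fails already for line bundles~\cite{CS}.

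Section~\ref{sec:equation} sets up the notation and proves the pointwise inequalities that we need. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:stability}. Section~\ref{sec:examples} is devoted to examples, and includes the proofs of Proposition~\ref{prop:sharp} and Corollary~\ref{cor:ball}.

\section{The Z-critical equation and its positive solutions}\label{sec:equation}

For a Hermitian metric $h$ with Chern connection $D=D'+D''$, let $\cF(h)=\frac{\I}{2\pi}D^2$. Fix $\rho\in(\CC^*)^3$ with $\Im(\rho_j/\rho_{j+1})>0$, and $u=1+u_1+u_2$, where $u_j$ is a closed real $(j,j)$-form of class $U_j$. Then
\[
Z(G)=\int_X(\rho_0+\rho_1\omega+\rho_2\omega^2)\wedge u\wedge\ch(G).
\]
Let $\cZ(h)$ be the top-degree part of $(\rho_0+\rho_1\omega+\rho_2\omega^2)\wedge u\wedge\e^{\cF(h)}$. The $Z$-critical equation is $\Im(\cZ(h)/Z(E))=0$, with the imaginary part taken with respect to $h$. This is~\eqref{eq:Zcrit} with
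\[
\beta=\Im\frac{\rho_0u_1+\rho_1\omega}{Z(E)},\qquad
\gamma=\Im\frac{\rho_0u_2+\rho_1\omega\wedge u_1+\rho_2\omega^2}{Z(E)}.
\]
Our $\alpha,\beta,\gamma$ are those of~\cite{KS} divided by $|Z(E)|$. A rescaling of $\omega$ can be absorbed in $\rho$, so \emph{we normalise $[\omega]^2=1$}. The dHYM charge with K\"ahler class $t[\omega]$ and $B$-field $B$ then has $\rho=(-\I,-t,\I t^2/2)$ and $[u]=\e^{-B}$.

Following~\cite[Lemma~2.4]{KS}, put
\[
\theta=\frac{\beta}{2\alpha},\qquad \Theta=\cF(h)+\theta\,\id_E,\qquad \eta=\frac{\beta^2-4\alpha\gamma}{4\alpha^2}.
\]
Then $\cR=2\alpha\Theta$, and~\eqref{eq:Zcrit} becomes
\begin{equation}\label{eq:MA}
\Theta\wedge\Theta=\eta\,\id_E.
\end{equation}
For a coherent sheaf $G$ write $\e^{[\theta]}\ch(G)=(\rk G,v_1(G),v_2(G))$, and set
\[
N(G)=2v_2(G)-\rk G\int_X\eta,\qquad \mu(G)=\frac{v_1(G).[\omega]}{\rk G}\quad(\text{if }\rk G>0).
\]
The function $N$ is additive on exact sequences, and
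\begin{equation}\label{eq:ZN}
\Im\left(\frac{Z(G)}{Z(E)}\right)=2\alpha\ch_2(G)+[\beta].\ch_1(G)+\rk G\int_X\gamma=\alpha\,N(G).
\end{equation}
For torsion-free $G$, we denote by $\mu_{\max}(G)$ and $\mu_{\min}(G)$ the extreme values of $\mu$ on its Harder-Narasimhan factors, with $\mu_{\max}(0)=-\infty$. Recall that $G^{\vee\vee}$ is locally free and that $\ch_2(G^{\vee\vee})-\ch_2(G)$ is the length of $G^{\vee\vee}/G$. Hence
\begin{equation}\label{eq:hull}
N(G)\leq N(G^{\vee\vee}),\quad\text{with equality only if $G$ is locally free.}
\end{equation}

\subsection{Positivity of the twisted curvature}

\begin{definition}
Let $\theta$ be a closed real $(1,1)$-form. A triple $(E,h,\theta)$ is a \emph{positive solution} if~\eqref{eq:MA} holds with $\eta>0$, and the self-adjoint endomorphism $A$ defined by $\omega\wedge\Theta=A\,\omega^2$ is positive definite. In this case we set $R=(\int_X\eta)^{1/2}$.
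\end{definition}

The dual triple $(E^\vee,h^\vee,-\theta)$ has twisted curvature $-\Theta^{\mathsf t}$, and solves~\eqref{eq:MA} with the same $\eta$. The \emph{triple associated with} a $Z$-critical metric will be $(E,h,\theta)$ if $\alpha>0$, and the dual triple if $\alpha<0$.

With $\psi=\xi^*$, the two summands of~\eqref{eq:Zpos} are $2\alpha\,\I\Tr(\Theta\wedge\psi\wedge\psi^*)$ and $2\alpha\,\I\Tr(\psi\wedge\Theta\wedge\psi^*)$, and transposition exchanges their roles. So, in terms of the twisted curvature $\Theta$ of the associated triple, $Z$-positivity means that
\begin{equation}\label{eq:MApos}
\I\Tr\big((\Theta\wedge\psi+\psi\wedge\Theta)\wedge\psi^*\big)>0
\end{equation}
for every nonzero endomorphism-valued $(1,0)$-covector $\psi$. Similarly, Definition~\ref{def:Nakano} means that $\I\langle\Theta\wedge w,w\rangle\geq0$ for every bundle-valued $(1,0)$-covector $w$. This is Nakano semipositivity of $\Theta$ in the usual sense. Indeed, if $\Theta=\I\sum\Theta_{jk}\,\zeta^j\wedge\bar\zeta^k$ and $w=w_1\zeta^2-w_2\zeta^1$, then
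\begin{equation}\label{eq:Nakano}
\I\langle\Theta\wedge w,w\rangle=\sum_{j,k}\langle\Theta_{jk}w_j,w_k\rangle\;\I\zeta^1\wedge\bar\zeta^1\wedge\I\zeta^2\wedge\bar\zeta^2 .
\end{equation}
See~\cite{Pin,BP} for comparisons between~\eqref{eq:MApos} and the classical notions of positivity. The next lemma shows in particular that the volume form hypothesis $\eta>0$ of~\cite{DMS,KS} is automatic for $Z$-positive solutions.

\begin{lemma}\label{lem:positive}
Let $h$ be $Z$-critical. If $h$ is $Z$-positive, or if $h$ is Nakano $Z$-semipositive and $\eta>0$, then the associated triple is a positive solution.
\end{lemma}

\begin{proof}
Assume~\eqref{eq:MApos}. Take $\psi=\zeta\otimes p$, where $p$ is the orthogonal projection onto a unit vector $v$. This shows that $\langle\Theta v,v\rangle$ is a positive $(1,1)$-form, so $A>0$ and $\Tr\Theta>0$.

Now let $y\neq0$ be a tangent vector of type $(1,0)$, and take $\psi=\iota_{\bar y}\Theta\neq0$. Then $\psi^*=\iota_y\Theta$, and contracting~\eqref{eq:MA} gives $\Theta\wedge\psi+\psi\wedge\Theta=(\iota_{\bar y}\eta)\,\id$. Since the $5$-form $\eta\wedge\iota_y\Tr\Theta$ vanishes, \eqref{eq:MApos} reads
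\[
0<\I\,\iota_{\bar y}\eta\wedge\iota_y\Tr\Theta=-\I\,(\Tr\Theta)(y,\bar y)\;\eta .
\]
As $-\I(\Tr\Theta)(y,\bar y)>0$, we get $\eta>0$.

For the second case, choose at a point real $(1,1)$-forms $e_1,e_2,e_3$ with $\omega\wedge e_j=0$ and $e_j\wedge e_k=-\delta_{jk}\,\omega^2$. Write $\Theta=A\omega+\sum_{j=1}^3A_je_j$ with $A_j$ self-adjoint, and put $A_0=(\eta/\omega^2)^{1/2}\,\id$. Then~\eqref{eq:MA} is equivalent to
\begin{equation}\label{eq:squares}
A^2=A_0^2+A_1^2+A_2^2+A_3^2 .
\end{equation}
Thus $A$ is invertible. Nakano semipositivity gives $A\geq0$, so $A>0$.
\end{proof}

\begin{lemma}\label{lem:pointwise}
Let $(E,h,\theta)$ be a positive solution. At every point of $X$:
\begin{enumerate}
\item for each unit vector $v$, the form $\langle\Theta v,v\rangle$ is positive and $\langle\Theta v,v\rangle^2\geq\eta$;
\item for each self-adjoint endomorphism $T$, one has $\Tr(T\Theta\wedge T\Theta)\geq\Tr(T^2)\,\eta$.
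\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of~\eqref{eq:squares}. Let $A',A'_0,\dots,A'_3$ be self-adjoint operators on a second Hermitian vector space, with $A'>0$ and $A'^2=\sum A_j'^2$. We claim that
\begin{equation}\label{eq:CS}
M:=\sum_{j=0}^3A_j\otimes A'_j\leq A\otimes A'.
\end{equation}
This is a form of the concavity theorems of Wigner-Yanase~\cite{WY} and Ando~\cite{And}, and it has a short direct proof. Let $P=A\otimes\id$ and $P'=\id\otimes A'$. By the Cauchy-Schwarz inequality,
\[
|\langle Mx,y\rangle|=\Big|\sum_j\big\langle(\id\otimes A_j')x,(A_j\otimes\id)y\big\rangle\Big|\leq|P'x|\,|Py|,
\]
so $\|P^{-1}MP'^{-1}\|\leq1$. Since $P$ and $P'$ commute, $P^{-1}MP'^{-1}$ is conjugate to the self-adjoint operator $(PP')^{-1/2}M(PP')^{-1/2}$. The eigenvalues of the latter are therefore at most~$1$, which is~\eqref{eq:CS}.

Take first $A'=1$ and $A'_j=t_j$, for a unit vector $t\in\RR^4$. We get $\sum t_j\langle A_jv,v\rangle\leq\langle Av,v\rangle$ for all such $t$. Hence $\langle Av,v\rangle^2-\sum_{j\geq1}\langle A_jv,v\rangle^2\geq\eta/\omega^2$. Together with $\langle Av,v\rangle>0$, this proves the first statement.

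Take next $A'=A^{\mathsf t}$ and $A_j'=A_j^{\mathsf t}$ on the dual space, and evaluate~\eqref{eq:CS} on $T\in E\otimes E^\vee$. This gives $\Tr(TATA)-\sum_{j\geq1}\Tr(TA_jTA_j)\geq\Tr(T^2)\,\eta/\omega^2$, which is the second statement.
\end{proof}

\subsection{Geometric charges and their hearts}\label{sec:hearts}

To obtain~\eqref{eq:normal}, set
\[
\lambda=\frac{\Im(\rho_2/\rho_0)}{\Im(\rho_1/\rho_0)},\qquad B=-U_1-\lambda[\omega],\qquad z=\lambda-\frac{\rho_1}{\rho_0}.
\]
Then $\Im z>0$. The coefficients of $\ch_2$ and $\ch_1$ on the two sides of~\eqref{eq:normal} agree, and so do the imaginary parts of the coefficients of $\rk$. The real parts determine $a$. For the dHYM charge one finds $z=\I t$ and $a=t^2$, and $B$ is the $B$-field.

Put $\mu^B=[\omega].\ch_1^B/\rk$. Let $\mathsf T$ be the category of sheaves all of whose nonzero torsion-free quotients have $\mu^B>0$. Let $\mathsf F$ be the category of torsion-free sheaves all of whose nonzero subsheaves have $\mu^B\leq0$. The abelian category $\cA_Z\subset D^b(\mathrm{Coh}\,X)$ consists of the complexes with $H^{-1}\in\mathsf F$, $H^0\in\mathsf T$ and no other cohomology.

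If $a>0$, the Bogomolov inequality shows that $-Z/\rho_0$ maps each nonzero object of $\cA_Z$ to a nonzero complex number with argument in $(0,\pi]$, its \emph{phase}. An object is \emph{Bridgeland stable} if all its proper nonzero subobjects have smaller phase, or equivalently if all its proper nonzero quotients have larger phase. Semistability is defined by the weak inequalities. When $X$ is projective and $B,[\omega]$ are real divisor classes, this is stability for the standard stability condition of~\cite{Bri,AB} with parameters $B$ and $\sqrt a\,[\omega]$, because changing $z$ does not change the order of the phases.

Define $b\in\RR$ by $2\alpha b=-\Im(\rho_0z/Z(E))$. Then~\eqref{eq:normal} and~\eqref{eq:ZN} give $N=2\ch_2^B+2b\,[\omega].\ch_1^B-a\rk$, as linear forms in the Chern character. Comparing coefficients, we find
\begin{equation}\label{eq:circle}
[\theta]=-B+b[\omega],\qquad \mu=\mu^B+b,\qquad \int_X\eta=a+b^2 .
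\end{equation}
In particular $|b|<R$ for a geometric charge. Note also that, by~\eqref{eq:normal}, $\alpha$ has the sign of $\mu^B(E)$.

\section{Z-stability and Bridgeland stability}\label{sec:stability}

\subsection{Consequences of positivity for torsion-free quotients}

For a coherent sheaf $G$ and an endomorphism-valued $2$-form $\Phi$, define the twisted second Segre number and the second Segre form by
\[
s(G)=\tfrac12v_1(G)^2+v_2(G),\qquad s(\Phi)=\tfrac12\left((\Tr\Phi)^2+\Tr(\Phi^2)\right).
\]
If $G$ has rank $q$, then $\Delta(G)=v_1(G)^2-2q\,v_2(G)$, and so
\begin{equation}\label{eq:sN}
N(G)+\frac{\Delta(G)}{q+1}=\frac{2}{q+1}\left(s(G)-\binom{q+1}{2}\int_X\eta\right).
\end{equation}
If $\Phi$ acts on a Hermitian space of dimension $q$, then
\begin{equation}\label{eq:average}
s(\Phi)=\binom{q+1}{2}\int_{|v|=1}\langle\Phi v,v\rangle^2\,dv,
\end{equation}
where $dv$ is the invariant probability measure. This is the usual fibre integral formula for Segre forms, cf.~\cite{Gul}. It holds because the average of $\langle Pv,v\rangle\langle P'v,v\rangle$ is $(\Tr P\Tr P'+\Tr PP')/(q(q+1))$ for any two endomorphisms $P,P'$.

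\begin{prop}\label{prop:quotients}
Let $(E,h,\theta)$ be a positive solution, and let $Q=E/S$ be a torsion-free quotient of rank $q\geq1$. Then
\[
\mu(Q)\geq R\qquad\text{and}\qquad s(Q)\geq\binom{q+1}{2}R^2 .
\]
If the second inequality is an equality, then $S$ is an orthogonal holomorphic direct summand.
\end{prop}

\begin{proof}
The sheaf $S$ is reflexive, hence locally free. The inclusion $f\colon S\to E$ is fibrewise injective outside a finite set $\Sigma$. On $X\setminus\Sigma$ identify $Q$ with $S^\perp$, and let $\Theta_Q$ be the twisted curvature of the quotient metric. By the Gauss-Codazzi equation,
\begin{equation}\label{eq:GC}
\langle\Theta_Qv,v\rangle\geq\langle\Theta v,v\rangle\qquad\text{for }v\in S^\perp,
\end{equation}
with equality for all $v$ exactly where the second fundamental form vanishes. We also have the standard degree formula
\begin{equation}\label{eq:degree}
\int_{X\setminus\Sigma}\Tr\Theta_Q\wedge\kappa=v_1(Q).[\kappa]
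\end{equation}
for every K\"ahler form $\kappa$. Indeed, $\Tr\Theta_Q$ differs from a smooth representative of $v_1(Q)$ by $\frac{\I}{2\pi}\partial\bar\partial\log|\Lambda^{\rk S}f|^2$, and this current has no mass on $\Sigma$.

By Yau's theorem~\cite{Yau} there is a K\"ahler form $\kappa\in[\omega]$ with $R^2\kappa^2=\eta$. Lemma~\ref{lem:pointwise} and the arithmetic-geometric mean inequality give $\langle\Theta v,v\rangle\wedge\kappa\geq R\,\kappa^2$ for unit vectors $v$. Then $\mu(Q)\geq R$ follows from~\eqref{eq:GC} and~\eqref{eq:degree}.

Next, \eqref{eq:average}, \eqref{eq:GC} and Lemma~\ref{lem:pointwise} give
\begin{equation}\label{eq:spoint}
s(\Theta_Q)\geq\binom{q+1}{2}\eta\qquad\text{on }X\setminus\Sigma,
\end{equation}
with strict inequality wherever the second fundamental form is nonzero. We claim that
\begin{equation}\label{eq:sint}
\int_{X\setminus\Sigma}s(\Theta_Q)\leq s(Q).
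\end{equation}
If $\Sigma$ is empty, equality holds by Chern-Weil theory. Otherwise choose a holomorphic and fibrewise injective map $g\colon S\to E$ over a small neighbourhood of $\Sigma$. Choose a cut-off function $\chi$ supported there and equal to~$1$ on a smaller neighbourhood $V_0$ of $\Sigma$. For $\varepsilon>0$ the smooth bundle map
\[
(f,\varepsilon\chi g)\colon S\longrightarrow E\oplus E
\]
is injective on every fibre. The orthogonal complement of its image has the same Chern character as $Q\oplus E$. Give it the projected connection, and let $\Phi_\varepsilon$ be its normalised curvature twisted by $\theta$. Then
\[
\int_Xs(\Phi_\varepsilon)=s(Q)+v_1(Q).v_1(E)+s(E).
\]
Over $V_0$ this bundle is a holomorphic quotient of $E\oplus E$ with its Chern connection, so $s(\Phi_\varepsilon)\geq0$ there, by the argument for~\eqref{eq:spoint}. If $V\subset V_0$ is any open neighbourhood of $\Sigma$, then $s(\Phi_\varepsilon)\to s(\Theta_Q\oplus\Theta)$ uniformly on $X\setminus V$ as $\varepsilon\to0$. Therefore
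\[
\int_{X\setminus V}\big(s(\Theta_Q)+\Tr\Theta_Q\wedge\Tr\Theta+s(\Theta)\big)\leq s(Q)+v_1(Q).v_1(E)+s(E).
\]
The three integrands are non-negative. Shrinking $V$ to $\Sigma$ and applying~\eqref{eq:degree} with $\kappa=\Tr\Theta$, we obtain~\eqref{eq:sint}.

The second inequality now follows from~\eqref{eq:spoint} and~\eqref{eq:sint}. If it is an equality, the second fundamental form vanishes, so the orthogonal projection onto $S$ is holomorphic on $X\setminus\Sigma$. By Hartogs' theorem it extends to a holomorphic orthogonal projection on $X$. Its image and $S$ are saturated and agree off $\Sigma$, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:positive}, Proposition~\ref{prop:quotients} applies to the associated triple. If $\alpha>0$, we apply it to $W=E/S$.

If $\alpha<0$, we apply it to the image $Q'$ of $E^\vee\to S^\vee$, with twist $-\theta$. This image has finite colength in $S^\vee$. So its Segre number is at most that of $S^\vee$, which equals the Segre number of $W=S$ for the twist $\theta$.

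In both cases~\eqref{eq:sN} gives $-N(W)\leq\Delta(W)/(\rk W+1)$. Since $N(E)=0$, the left-hand side of~\eqref{eq:A} equals $-|\alpha|N(W)$ by~\eqref{eq:ZN}. This proves the inequality. If equality holds, then either $S\subset E$ or its annihilator in $E^\vee$ is an orthogonal holomorphic summand, and these two conditions are equivalent.
\end{proof}

\begin{rmk}
Taking $Q=E$ in Proposition~\ref{prop:quotients} and using~\eqref{eq:sN}, we get the Bogomolov inequality $\Delta(E)\geq0$ for $Z$-positive solutions of any rank. The rank~$2$ case is in~\cite{Pin} and~\cite[Proposition~2.8]{KS}.
\end{rmk}

\subsection{An auxiliary vortex equation}

We use the Kobayashi-Hitchin correspondence for morphisms into a fixed Hermitian bundle. It is stated in~\cite[\S2.2, Theorem~2.7]{OT}, and is a special case of the general correspondences of~\cite{BGM,LT}. The positive numerical constants that appear in those references are absorbed here in the fixed metric.

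\begin{thm}[\cite{OT,BGM,LT}]\label{thm:vortex}
Let $(E,\hat h)$ be a Hermitian holomorphic bundle, $\phi\colon G\to E$ a morphism of holomorphic bundles, and $c\in\RR$. Assume that
\begin{enumerate}
\item $c_1(G').[\omega]<c\rk G'$ for every nonzero subsheaf $G'\subset\ker\phi$;
\item $c_1(G'').[\omega]>c\rk G''$ for every nonzero torsion-free quotient $G''$ of $G$, including $G$ itself.
\end{enumerate}
Then $G$ has a smooth Hermitian metric $k$ such that $\omega\wedge\cF(k)=(c\,\id_G+\phi^\dagger\phi)\,\omega^2$, where $\phi^\dagger$ is the adjoint with respect to $k$ and $\hat h$.
\end{thm}

\begin{prop}\label{prop:key}
Let $(E,h,\theta)$ be a positive solution with $\Theta$ Nakano semipositive. Let $G\neq0$ be locally free, and let $\phi\colon G\to E$ be a morphism with $\mu_{\max}(\ker\phi)<0<\mu_{\min}(G)$. Then $N(G)\leq0$. If $N(G)=0$, then $\phi$ is an isomorphism onto an orthogonal holomorphic direct summand of $E$.
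\end{prop}

\begin{proof}
Replacing $(h,\theta)$ by $(\e^{-f}h,\theta-\frac{\I}{2\pi}\partial\bar\partial f)$ changes neither $\Theta$ nor $[\theta]$. So we may assume that $\omega\wedge\theta=-c\,\omega^2$, with $c=-[\theta].[\omega]$. Our assumptions on $\phi$ are then those of Theorem~\ref{thm:vortex}. We apply it with $\hat h=h(A\,\cdot,\cdot)$, which is a metric because $A>0$, and obtain a metric $k$ on $G$.

From now on all adjoints are taken with respect to $k$ and $h$, so that $\phi^\dagger=\phi^*A$. Set
\[
\Theta_G=\cF(k)+\theta\,\id_G,\qquad \Psi=\phi^*\Theta\phi,\qquad T=\phi^*\phi .
\]
The vortex equation says that
\begin{equation}\label{eq:primitive}
\omega\wedge(\Theta_G-\Psi)=0 .
\end{equation}

Since $\phi$ is holomorphic, the Chern connection of $\Hom(G,E)$ satisfies $\frac{\I}{2\pi}D''D'\phi=\Theta\phi-\phi\Theta_G$. Also $D''(\phi^*)=(D'\phi)^*$, and $D\Theta=0$ by the Bianchi identity. The $(2,1)$-form $\Tr(\Theta\wedge(D'\phi)\phi^*)$ therefore has differential
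\[
\Tr\big(\Theta\wedge(D''D'\phi)\phi^*\big)-\Tr\big(\Theta\wedge D'\phi\wedge(D'\phi)^*\big).
\]
By Stokes' theorem and~\eqref{eq:MA},
\begin{equation}\label{eq:Bochner}
\int_X\Tr(\Psi\wedge\Theta_G)=\int_X(\Tr T)\,\eta-\frac{1}{2\pi}\int_X\I\Tr\big(\Theta\wedge D'\phi\wedge(D'\phi)^*\big).
\end{equation}
Now $N(G)=\int_X\big(\Tr(\Theta_G^2)-\rk G\cdot\eta\big)$, and
\[
\Tr(\Theta_G^2)=\Tr\big((\Theta_G-\Psi)^2\big)+2\Tr(\Psi\wedge\Theta_G)-\Tr(\Psi^2).
\]
Substituting~\eqref{eq:Bochner}, and adding and subtracting $\Tr(T^2)\,\eta$, we arrive at
\begin{equation}\label{eq:identity}
\begin{split}
-N(G)={}&\int_X-\Tr\big((\Theta_G-\Psi)^2\big)+\frac1\pi\int_X\I\Tr\big(\Theta\wedge D'\phi\wedge(D'\phi)^*\big)\\
&+\int_X\big(\Tr(\Psi^2)-\Tr(T^2)\,\eta\big)+\int_X\Tr\big((T-\id_G)^2\big)\,\eta .
\end{split}
\end{equation}

Each of the four integrands is non-negative. For the first, $\Theta_G-\Psi$ is self-adjoint and primitive by~\eqref{eq:primitive}. So it has the form $\sum_{j=1}^3C_je_j$ with $C_j$ self-adjoint, and its square is $-\sum C_j^2\,\omega^2$. For the second, apply Nakano semipositivity to the columns of $D'\phi$ in a unitary frame of $G$. For the third, put $T'=\phi\phi^*$. Then $\Tr(\Psi^2)=\Tr(T'\Theta\wedge T'\Theta)$ and $\Tr(T^2)=\Tr(T'^2)$, so Lemma~\ref{lem:pointwise} applies. The fourth is non-negative because $\eta>0$. Hence $N(G)\leq0$.

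If $N(G)=0$, then $T=\id_G$, so $\phi$ is an isometric embedding of $G$ as a sub-bundle. By the Gauss-Codazzi equation, $\omega\wedge\Tr(\Psi-\Theta_G)$ is then a positive multiple of the squared norm of the second fundamental form. It vanishes by~\eqref{eq:primitive}, so $\phi(G)$ is an orthogonal holomorphic summand.
\end{proof}

\subsection{Subobjects in the tilted heart}

The slope conditions of Proposition~\ref{prop:key} correspond to the heart with $b=0$ in~\eqref{eq:circle}. We now relax them. This step parallels the familiar device of moving along a semicircular numerical wall to its top point, see~\cite{Mac}.

\begin{thm}\label{thm:main}
Let $(E,h,\theta)$ be a positive solution with $\Theta$ Nakano semipositive. Let $G\neq0$ be a torsion-free sheaf and $\phi\colon G\to E$ a morphism such that
\[
\mu_{\min}(G)>-R\qquad\text{and}\qquad\mu_{\max}(\ker\phi)<R .
\]
Then $N(G)\leq0$, with equality only if $\phi$ is an isomorphism onto an orthogonal holomorphic direct summand of $E$.
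\end{thm}

\begin{proof}
Let $W$ be a slope stable torsion-free sheaf. The bundle $W^{\vee\vee}$ is Hermite-Einstein~\cite{UY}, so it satisfies the Bogomolov-L\"ubke inequality $\Delta\geq0$, see~\cite[Chapter~IV]{Kob}. With~\eqref{eq:hull} and the Hodge index theorem, this gives
\[
N(W)\leq\frac{v_1(W)^2}{\rk W}-R^2\rk W\leq\big(\mu(W)^2-R^2\big)\rk W.
\]
Using Jordan-H\"older filtrations and additivity, we conclude that $N(W)<0$ for every nonzero torsion-free sheaf whose Harder-Narasimhan slopes all lie in $(-R,R)$.

Let $K=\ker\phi$, and let $K_+\subset K$ be the step of the Harder-Narasimhan filtration that collects the factors with $\mu\geq0$. The sheaf $G_1=G/K_+$ is an extension of $\phi(G)$ by $K/K_+$, so it is torsion-free. Let $G_2\subset G_1$ be the step of its Harder-Narasimhan filtration that collects the factors with $\mu>0$. The slopes of $K_+$ lie in $[0,R)$. Those of $G_1/G_2$, which is a quotient of $G$, lie in $(-R,0]$. Hence
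\[
N(G)=N(K_+)+N(G_1/G_2)+N(G_2)\leq N(G_2)\leq N(G_2^{\vee\vee}),
\]
and equality throughout forces $K_+=0$ and $G=G_2=G_2^{\vee\vee}$.

If $G_2=0$, it follows that $N(G)<0$. Otherwise $\phi$ induces a morphism $G_2^{\vee\vee}\to E$. Its kernel agrees outside a finite set with a subsheaf of $K/K_+$, so it has $\mu_{\max}<0$. Also $\mu_{\min}(G_2^{\vee\vee})>0$. Proposition~\ref{prop:key} now gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:positive} the associated triple is a positive solution, and $|b|<R$ by~\eqref{eq:circle}. If $\alpha>0$, Proposition~\ref{prop:quotients} gives $\mu_{\min}(E)\geq R>b$, so $E\in\mathsf T$. If $\alpha<0$, the same result for the dual triple gives $\mu_{\max}(E)\leq-R<b$, so $E\in\mathsf F$.

Write $E$ as an orthogonal holomorphic direct sum of bundles $E_i$ that admit no further such splitting. Each $E_i$ solves~\eqref{eq:MA} with the same $\theta$ and $\eta$, so $N(E_i)=0$. By~\eqref{eq:ZN}, the objects $E_i$ (respectively $E_i[1]$) of $\cA_Z$ all have the same phase. Each $E_i$ satisfies the hypotheses of the theorem, so we may assume that there is only one summand.

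Suppose $\alpha>0$, and let $0\to G\to E\to M\to0$ be exact in $\cA_Z$, with $G,M\neq0$. Taking cohomology shows that $G$ is a sheaf in $\mathsf T$, and that the kernel of $\phi\colon G\to E$ is $H^{-1}(M)\in\mathsf F$. So $G$ is torsion-free, and
\[
\mu_{\min}(G)>b>-R,\qquad \mu_{\max}(\ker\phi)\leq b<R.
\]
As $\phi$ is not an isomorphism, Theorem~\ref{thm:main} gives $N(G)<0$. By~\eqref{eq:ZN}, $G$ has smaller phase than $E$.

Suppose $\alpha<0$, and let $0\to M\to E[1]\to M'\to0$ be exact in $\cA_Z$, with $M,M'\neq0$. Taking cohomology shows that $M'=G[1]$ with $G\in\mathsf F$, and that the map $\pi\colon E\to G$ has cokernel $C=H^0(M)\in\mathsf T$. The kernel of $\pi^\vee\colon G^\vee\to E^\vee$ is $C^\vee$. Denote by $\mu'$ and $N'$ the invariants for the twist $-\theta$. Then
\[
\mu'_{\min}(G^\vee)\geq-b>-R,\qquad \mu'_{\max}(C^\vee)<-b<R .
\]
By~\eqref{eq:hull} and Theorem~\ref{thm:main} for the dual triple,
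\[
N(G)\leq N(G^{\vee\vee})=N'(G^\vee)\leq0.
\]
If $N(G)=0$, then $G$ is locally free and $\pi^\vee$ is an isomorphism, which contradicts $M\neq0$. So $\alpha N(G)>0$, and by~\eqref{eq:ZN} the quotient $G[1]$ has larger phase than $E[1]$.
\end{proof}

\section{Some examples, sharpness, and ball quotients}\label{sec:examples}

We first show that Theorem~\ref{thm:A} is optimal.

\begin{exm}\label{ex:negative}
Let $X$ be projective with an ample line bundle $L$, and let $E$ have rank $r\geq2$ and $\alpha>0$. For $k\gg0$, a general section of $E\otimes L^k$ has at most finitely many zeros, and none if $r\geq3$. It defines a saturated subsheaf $S_k\cong L^{-k}$, and
\[
\Im\left(\frac{Z(S_k)}{Z(E)}\right)=\alpha\,k^2L^2+O(k),\qquad \Delta(E/S_k)=r\,k^2L^2+O(k).
\]
So both sides of~\eqref{eq:A} tend to $+\infty$, and their ratio tends to~$1$. If $\alpha<0$ and $r\geq3$, the same happens for the kernels of surjections $E\to L^k$. In all these cases $E$ is not $Z$-stable in the sense of~\cite[Definition~1.2]{KS}, whether or not it has a $Z$-critical metric.

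For a concrete instance take $E=T\PP^2$, $\rho=(-\I,-1,\I/2)$ and $u=1$. The Fubini-Study metric is $Z$-positive and $Z$-critical, with $\alpha>0$; see~\cite[Example~4.2]{KS}. A general section of $T\PP^2(1)$ gives a saturated subsheaf $S\cong\cO(-1)$. We have $Z(E)=-3-\I/2$ and $Z(S)=1$, so $\Im(Z(S)/Z(E))=2/37>0$. This contradicts the second assertion of~\cite[Theorem~1.1]{KS}, as well as~\cite[Conjecture~1.3]{KS}.
\end{exm}

Next, Theorem~\ref{thm:B} applies to every slope stable bundle of rank~$2$, in an explicit range of charges.

\begin{exm}
Let $E$ be slope stable of rank~$2$, with Hermite-Einstein metric $h$. The trace-free part of $\cF(h)$ is $\sum_{j=1}^3A_je_j$, for trace-free self-adjoint $2\times2$ matrices $A_j$. Hence $\sum A_j^2=f\,\id_E$ for a function $f\geq0$, and $\int_Xf\omega^2=\Delta(E)/4$.

Consider the dHYM charge with K\"ahler class $t[\omega]$ and $B=\frac12c_1(E)-s[\omega]$, where $s>0$. Then $\alpha>0$. If $u_1$ is harmonic, we have $\Theta=x\,\omega\,\id_E+\sum A_je_j$ with $x=s+b$, and $\Theta^2=(x^2-f)\,\omega^2\,\id_E$. Since $N(E)=0$, we can choose $u_2$ in its class so that $\eta=(x^2-f)\,\omega^2$, and then $h$ is $Z$-critical. By~\eqref{eq:circle}, $x^2=t^2+b^2+\Delta(E)/4$. Thus $|x|>|b|$, and $x>0$ because $x>b$.

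By~\eqref{eq:Nakano}, $\Theta$ is Nakano semipositive if $x\geq\sum\|A_j\|$, and $\sum\|A_j\|\leq\sqrt{3f}$. The condition $x^2\geq3f$ also gives $\eta>0$. So $E$ is Bridgeland stable for all $s,t>0$ such that
\[
t^2\geq3\max_Xf-\tfrac14\Delta(E).
\]
\end{exm}

\subsection{Symmetric powers on complex space forms}

Let $X$ be either $\PP^2$, in which case we put $\epsilon=1$, or a compact ball quotient, in which case $\epsilon=-1$. Let $\omega_0$ be the K\"ahler form of constant holomorphic sectional curvature with $c_1(X)=3\epsilon[\omega_0]$. Choose a coframe with $\omega_0=\I\sum\zeta^j\wedge\bar\zeta^j$. The normalised curvature of $TX$ has components $\epsilon(\delta_{jk}\id+E_{jk})$, where the $E_{jk}$ are the matrix units.

Let $E=S^mTX$, of rank $r=m+1$, and let $J_{jk}$ denote the action of $E_{jk}-\frac12\delta_{jk}\id\in\mathfrak{sl}_2$ on $S^m\CC^2$. If $\theta$ is a constant multiple of $\omega_0$, there is $x\in\RR$ such that
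\begin{equation}\label{eq:homogeneous}
\Theta_{jk}=x\,\delta_{jk}\id+\epsilon J_{jk},\qquad
\omega_0\wedge\Theta=x\,\omega_0^2\,\id,\qquad
\Theta^2=\Big(x^2-\frac{r^2-1}{4}\Big)\omega_0^2\,\id .
\end{equation}
The last equality is the Casimir identity $J_{11}^2+\frac12(J_{12}J_{21}+J_{21}J_{12})=\frac14m(m+2)\,\id$. The same formulas hold for $E^\vee\cong E\otimes K_X^m$. So the induced metrics on $E$ and $E^\vee$ are $Z$-critical whenever $\omega,u_1,u_2$ are constant multiples of powers of $\omega_0$. Since the $J_{jk}$ act irreducibly, these bundles have no orthogonal holomorphic splitting.

For any representation of $\mathfrak{sl}_2$, consider the equivariant operator $C=\sum E_{kj}\otimes J_{jk}$ on its tensor product with $\CC^2$. On $\CC^2\otimes S^n\CC^2=S^{n+1}\CC^2\oplus S^{n-1}\CC^2$ its eigenvalues are $n/2$ and, if $n\geq1$, $-n/2-1$. This is seen by evaluating $C$ on a highest weight vector and using $\Tr C=0$. By~\eqref{eq:Nakano}, the Nakano form of $\Theta$ is given by the operator $x+\epsilon C$. Therefore
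\begin{equation}\label{eq:threshold}
\Theta\text{ is Nakano semipositive}\iff
\begin{cases}
x\geq(r+1)/2&\text{on }\PP^2,\\
x\geq(r-1)/2&\text{on a ball quotient,}
\end{cases}
\end{equation}
and strict inequality corresponds to Nakano positivity.

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
Let $E=S^m\Omega_X$, and represent all classes by constant multiples of powers of $\omega_0$. If $\mu^B(E)=0$, we note that $E$ is slope stable, being Hermite-Einstein and irreducible. Then $E[1]$ has no proper nonzero subobject in $\cA_Z$, by~\cite[Proposition~2.2]{Huy}.

Otherwise $\alpha\neq0$ and the induced metric is $Z$-critical. The form $\eta$ is a constant multiple of $\omega_0^2$, and it is positive by~\eqref{eq:circle}. Then~\eqref{eq:homogeneous} gives
\[
|x|>\tfrac12\sqrt{r^2-1}>\tfrac12(r-1)\qquad\text{and}\qquad|\mu(E)|\geq R>|b|.
\]
The second inequality shows that $\mu(E)$, and hence $x$, has the sign of $\mu(E)-b=\mu^B(E)$. This is the sign of $\alpha$. So the associated triple has the form~\eqref{eq:homogeneous} with $|x|$ in place of $x$, and it is Nakano positive by~\eqref{eq:threshold}. As $E$ has no orthogonal holomorphic splitting, the proof of Theorem~\ref{thm:B} shows that $E$ or $E[1]$ is stable.
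\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $m=r-1$ and $\omega=\omega_0$. Choose $x$ with
\[
\tfrac12\sqrt{r^2-1}<x<\tfrac r2,
\]
and consider the dHYM charge with $B=(\frac{3m}{2}-x)[\omega]$ and $t^2=x^2-\frac14(r^2-1)$. Then $-Z(E)/\rho_0=\I\,trx$. Hence $\alpha>0$ and $b=0$, and the Fubini-Study metric is $Z$-critical, with $\Theta$ given by~\eqref{eq:homogeneous} for this value of $x$.

We check $Z$-positivity. Let $C_1$ and $C_2$ be the operators $C$ for the two representations $\psi\mapsto J\psi$ and $\psi\mapsto-\psi J$ on $\End(S^m\CC^2)$. By~\eqref{eq:Nakano}, the Hermitian form in~\eqref{eq:MApos} is given by $2x+C_1-C_2$. Both representations are sums of copies of $S^m\CC^2$, so $(C_i+\frac12)^2=r^2/4$. The sum $C_1+C_2$ is the operator $C$ for the commutator action, which is $\bigoplus_{l=0}^mS^{2l}\CC^2$. So the eigenvalues of $C_1+C_2+1$ are nonzero integers. By the parallelogram identity,
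\[
(C_1-C_2)^2=r^2-(C_1+C_2+1)^2\leq r^2-1<4x^2 .
\]
Thus the metric is $Z$-positive.

The bundle $E(-m)=S^m(T\PP^2(-1))$ is globally generated. A general section gives a saturated subsheaf $S\cong\cO(m)$ of $E$, which is a sub-bundle when $r\geq3$. We have $\mu^B(S)=x-m/2>0$, and $E\in\mathsf T$ by Proposition~\ref{prop:quotients}. So $S$, $E$ and $E/S$ all lie in $\mathsf T$, and $S$ is a subobject of $E$ in $\cA_Z$. It has larger phase than $E$, because
\[
N(S)=\Big(x-\frac m2\Big)^2-x^2+\frac{m(m+2)}{4}=\frac m2\,(r-2x)>0 .
\]

Finally, adding $\frac{1}{r(r-1)}(\Tr\Theta)\,\id$ to $\Theta$ replaces $x$ by $\frac{r}{r-1}x$, which is larger than $\frac{r+1}{2}$. The last assertion follows from~\eqref{eq:threshold}.
\end{proof}

Letting $r\to\infty$, we see that there is no $\delta>0$ for which Theorem~\ref{thm:B} remains true in all ranks under the weaker assumption that $\Theta+\delta\,\frac{\Tr\Theta}{\rk E}\,\id_E$ is Nakano semipositive.

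\end{document}
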